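\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calPos}{\mathcal P}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title[The Minimum Principle via Harmonic Graphs]{The Minimum Principle for Convex Subequations via Harmonic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a convex, constant coefficient primitive subequation with the Negativity Property. A theorem of Ross and Witt Nystr\"om says that, on suitable domains, the marginal function
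$$g(x)=\inf_y f(x,y)$$
of an $F\#\calPos$-subharmonic function $f$ is $F$-subharmonic.

We give a short and elementary proof, in both the real and the complex case. The function $f$ is never regularised. It is tested directly along the graph of a polynomial map that is harmonic for a linear operator supporting $F$. We also show by example that the convexity of $F$ cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Minimising a convex function over some of its variables leaves a convex function of the others. Kiselman \cite{Kiselman} found the counterpart for plurisubharmonic functions, in which one asks for rotational symmetry in the variables being eliminated. Ross and Witt Nystr\"om \cite{RWN} showed that both facts are instances of one theorem about subequations in the sense of Harvey--Lawson \cite{HL}. The purpose of this paper is to give a simpler proof of that theorem.

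\begin{center}
*
\end{center}

A subequation $F$ on an open set $X\subset\R^n$ is a constraint on $2$-jets, and a function is $F$-subharmonic when everything that touches it from above obeys the constraint. The product $F\#\calPos$ on $X\times\R^m$ imposes $F$ along graphs of affine maps $\R^n\to\R^m$, and convexity along the fibres of the projection $\pi:X\times\R^m\to X$. Precise definitions are in Section \ref{sec:subequations}. For $\Omega\subset X\times\R^m$ we put $\Omega_x=\{y:(x,y)\in\Omega\}$.

\begin{definition*}
The \emph{minimum principle} for $F$ is the following assertion. If $\Omega\subset X\times\R^m$ is open and $F\#\calPos$-pseudoconvex, and every fibre $\Omega_x$ is connected, then
\begin{enumerate}
\item $\pi(\Omega)$ is $F$-pseudoconvex, and
\item the marginal function $g(x)=\inf_{y\in\Omega_x}f(x,y)$ of every $F\#\calPos$-subharmonic $f$ on $\Omega$ is $F$-subharmonic on $\pi(\Omega)$.
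\end{enumerate}
For complex $F$ one takes $X\subset\CC^n$ and $\Omega\subset X\times\CC^m$, uses the complex product $F\#_{\CC}\calPos^{\CC}$, and requires $\Omega$ and $f$ to be \emph{$\mathbb T^m$-invariant}, that is, unchanged by the rotations $w\mapsto e^{i\theta}w=(e^{i\theta_1}w_1,\dots,e^{i\theta_m}w_m)$ of the second variable.
\end{definition*}

\begin{maintheorem}[Ross--Witt Nystr\"om \cite{RWN}]
The minimum principle holds for every real or complex primitive subequation that
\begin{enumerate}
\item has the Negativity Property,
\item is convex, and
\item is constant coefficient.
\end{enumerate}
\end{maintheorem}

Here is the idea. Suppose $\phi$ touches $g$ strictly from above at the centre of a small ball $B$, with a jet outside $F$. A hyperplane separates this jet from $F$, and its second order part is an operator $\Delta_a=\tr(a\Hess)$ with $a\ge0$. Since $g<\phi$ on $\partial B$, there is a map $\gamma$ on $\partial B$ with $f(x,\gamma(x))<\phi(x)$. Extend it over $B$ so that $\Delta_a\gamma=0$. For large $K$ the function
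$$\phi(x)+K\|y-\gamma(x)\|^2$$
then touches $f$ from above somewhere, after a constant is added. Along the affine slice parallel to the graph of $\gamma$ at that point, the second term contributes nothing to the gradient and nothing to $\Delta_a$. So the jet on this slice is still on the wrong side of the hyperplane, which is a contradiction.

The argument works for all $m$ at once and is unaffected by any dependence of $F$ on the gradient. The complex case follows by substituting $w=e^y$.\\

\noindent{\bf Comparison with other work: }The proof in \cite{RWN} computes the Hessian of $g$ along the fibrewise minimiser of $f$. To reach a situation where this is possible it uses an induction down to $m=1$, the Restriction Theorem \cite{HLrestriction}, sup-convolution, mollification (justified by the Addition Theorem \cite{HLAE}), and perturbations of both $f$ and $F$. The complex case needs a second computation and a separate argument near $w=0$. None of these steps occurs below. We do keep three simple devices from \cite{RWN} that concern an exhaustion $u$: the truncation $\max\{f,u-j\}$, the maximum of $u$ over the torus, and the use of its marginal function to exhaust $\pi(\Omega)$. They are reproved in Section \ref{sec:reductions}.

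The same authors later deduced a minimum principle from a Pr\'ekopa theorem \cite[Theorem 7.1]{RWNprekopa}. That proof covers real convex cones depending only on the Hessian, on product domains, and again goes through a smooth computation and an approximation. In \cite{RWNargmin} they allow non-convex $F$ when $f$ is semiconcave. Minimum principles for particular equations are proved in \cite{DR,ACLR}, and a proof of Kiselman's theorem by $L^2$ extension is given in \cite{DWZZ}.

The ingredients of our argument are individually familiar. The closest ideas are the harmonic interpolation of convex sets in \cite{RWNprekopa,RWNharmonic}, and the approach to Kiselman's theorem through analytic discs of Poletsky and L\'arusson--Poletsky \cite{Poletsky,LP}. Studying a convex subequation through the linear ones containing it is the Bellman point of view of \cite{HLbellman}. Penalisation is standard in viscosity theory \cite{CIL} and also underlies \cite{HLrestriction}. The selection by partition of unity is that of Browder \cite{Browder}, and the solution of the Dirichlet problem by linear algebra goes back to Fischer (see \cite{AGV}). What we add is the way these are combined. Everything we need about subequations is proved here from the definitions.\\

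\noindent{\bf Possible Extensions: }It is suggested in \cite{RWN,RWNargmin} that the convexity of $F$ may be needed only for the method of proof. Example \ref{ex:necessary} shows otherwise: a real constant coefficient primitive subequation that depends only on the Hessian satisfies the minimum principle only if it is convex. For non-convex $F$ of this kind one must therefore restrict $f$, as is done in \cite{RWNargmin}.\\

\noindent{\bf Organization: }Section \ref{sec:subequations} contains the definitions and the example. In Section \ref{sec:reductions} we pass from $\Omega$ to a product domain. The main argument is Proposition \ref{prop:product} in Section \ref{sec:real}, where the real case is completed. Section \ref{sec:complex} deduces the complex case.

\section{Subequations and their Products}\label{sec:subequations}

\subsection{$F$-subharmonic functions}
All our subequations are constant coefficient, so we regard them as subsets of $J^2_n=\R\times\R^n\times\Sym^2_n$. The $2$-jet of a $\mathcal C^2$ function is $J^2_x\phi=(\phi(x),\nabla\phi(x),\Hess_x\phi)$.

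\begin{definition}[Subequations]
A \emph{primitive subequation} is a closed set $F\subset J^2_n$ satisfying \emph{Positivity}: if $(r,p,A)\in F$ and $P\ge0$ then $(r,p,A+P)\in F$. It has the \emph{Negativity Property} if $(r,p,A)\in F$ and $r'\le r$ imply $(r',p,A)\in F$.

We call $F\subset J^2_{2n}$ \emph{complex} if, with $\R^{2n}=\CC^n$, whether $J^2_z\phi$ lies in $F$ depends only on the \emph{complex $2$-jet} of $\phi$ at $z$. This consists of the value, the gradient and the complex Hessian $(\partial^2\phi/\partial z_k\partial\bar z_l)$.
\end{definition}

\begin{definition}[Subharmonicity and pseudoconvexity]
Let $g$ be upper-semicontinuous on an open set, with values in $\R\cup\{-\infty\}$. A \emph{test function} for $g$ at $x$ is a $\mathcal C^2$ function $\phi$ with $\phi\ge g$ near $x$ and $\phi(x)=g(x)$. We call $g$ \emph{$F$-subharmonic} if $J^2_x\phi\in F$ for all such $x$ and $\phi$.

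An \emph{exhaustion} of an open set is a continuous real function $u$ on it for which every set $\{u\le c\}$ is compact. An open set is \emph{$F$-pseudoconvex} if it has an $F$-subharmonic exhaustion.
\end{definition}

Since $F$ is closed, Taylor's theorem shows that one gets the same notion from quadratic test functions, as in \cite{RWN}.

Contact can always be made strict. Let $\phi_0$ be a test function for $g$ at $x_0$ and let $\mathcal O\subset J^2_n$ be an open set containing $J^2_{x_0}\phi_0$. Take $\phi=\phi_0+\epsilon\|x-x_0\|^2$ with $\epsilon>0$ small, and then a small closed ball $B$ centred at $x_0$. This gives
\begin{equation}\label{eq:strict}
g(x_0)=\phi(x_0),\qquad g<\phi\text{ on }\partial B,\qquad J^2_x\phi\in\mathcal O\text{ for all }x\in B.
\end{equation}

\begin{lemma}[Standard properties]\label{lem:basic}
Let $F$ be closed with the Negativity Property. Then $F$-subharmonicity is preserved by subtracting a positive constant, by taking the maximum of two functions, and by decreasing limits.
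\end{lemma}
\begin{proof}
The first statement is Negativity. A test function for a maximum is a test function for whichever function attains it, which gives the second.

Suppose $F$-subharmonic functions $g_j$ decrease to a function $g$ that is not $F$-subharmonic, and arrange \eqref{eq:strict} with $\mathcal O$ the complement of $F$. The compact sets $\partial B\cap\{g_j\ge\phi\}$ decrease to the empty set, so one of them is empty. For this $j$, the function $g_j-\phi$ has a non-negative maximum over $B$ at an interior point $x$. Negativity gives $J^2_x\phi\in F$, contrary to \eqref{eq:strict}.
\end{proof}

\subsection{Products}

\begin{definition}[Products, \cite{RWN}]
The set $F\#\calPos\subset J^2_{n+m}$ consists of the jets $J^2_{(x_0,y_0)}\psi$ such that
\begin{enumerate}
\item[(S)] for every linear $\Gamma:\R^n\to\R^m$, the $2$-jet at $x_0$ of $x\mapsto\psi(x,y_0+\Gamma(x-x_0))$ lies in $F$;
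\item[(V)] the Hessian at $y_0$ of $y\mapsto\psi(x_0,y)$ is semipositive.
\end{enumerate}
For complex $F$, the set $F\#_{\CC}\calPos^{\CC}$ is defined by taking $\CC$-linear $\Gamma:\CC^n\to\CC^m$ in (S) and the complex Hessian in (V).
\end{definition}

Both products inherit closedness and the Negativity Property from $F$, so Lemma \ref{lem:basic} applies to them. The following example is not used in the proof of the Main Theorem.

\begin{example}[Convexity is necessary]\label{ex:necessary}
Suppose that a primitive subequation of the form $F=\R\times\R^n\times F_0$ satisfies the minimum principle. Given $A_1,A_2\in F_0$, put $q_i(x)=\frac12x^tA_ix$ and
$$f(x,y)=\max\{q_1(x)+y,\ q_2(x)-y\}$$
on $\Omega=\{\|x-x_0\|<R\}\times\R\subset X\times\R$. By Positivity, the sum of $q_i$ and any smooth convex function of $(x,y)$ is $F\#\calPos$-subharmonic. Hence so are $f$ and the exhaustion $q_1+y^2+(R^2-\|x-x_0\|^2)^{-1}$ of $\Omega$. The marginal function of $f$ is $\frac12(q_1+q_2)$, and therefore $\frac12(A_1+A_2)\in F_0$. As $F_0$ is closed, it is convex.
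\end{example}

From now on $F$ satisfies the hypotheses of the Main Theorem.

\section{Reductions}\label{sec:reductions}

This section treats the real and complex cases together. Fix $\Omega$ as in the minimum principle. We call a function \emph{admissible} if it is $F\#\calPos$-subharmonic (real case), or $F\#_{\CC}\calPos^{\CC}$-subharmonic and $\mathbb T^m$-invariant (complex case).

\begin{lemma}
The set $\Omega$ has an admissible exhaustion $u$.
\end{lemma}
\begin{proof}
Only the complex case needs an argument. Let $u_0$ be an $F\#_{\CC}\calPos^{\CC}$-subharmonic exhaustion. Conditions (S) and (V) are preserved by invertible $\CC$-linear changes of $w$, so each $u_\theta(z,w)=u_0(z,e^{i\theta}w)$ is $F\#_{\CC}\calPos^{\CC}$-subharmonic. The function $u=\max_\theta u_\theta$ is invariant, continuous and at least $u_0$, so it is an exhaustion. It is admissible because any test function for $u$ is a test function for some $u_\theta$.
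\end{proof}

Fix such a $u$. By a \emph{sublevel fibre} we mean a non-empty set of the form
$$W=\{y\in\Omega_{x_0}:u(x_0,y)<c\}.$$

\begin{proposition}[Reduction to product domains]\label{prop:reduction}
Suppose that $\inf_{y\in W}f(\cdot,y)$ is $F$-subharmonic on $U$ whenever $U\subset X$ is open, $W$ is a sublevel fibre and $f$ is admissible on $U\times W$. Then both conclusions of the minimum principle hold for $\Omega$.
\end{proposition}
\begin{proof}
Let $f$ be admissible on $\Omega$. Its marginal function $g$ is upper-semicontinuous, since $\{g<c\}=\pi(\{f<c\})$. The functions $\max\{f,u-j\}$ are admissible and their marginal functions decrease to $g$. So by Lemma \ref{lem:basic}, in proving that $g$ is $F$-subharmonic we may assume $f\ge u-j$ for some $j$.

Given $(x_0,y_0)\in\Omega$, choose $M>f(x_0,y_0)$ and set
\begin{align*}
W&=\{y\in\Omega_{x_0}:u(x_0,y)<M+j+1\},\\
E&=\{(x,y)\in\Omega:u(x,y)\le M+j,\ y\notin W\}.
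\end{align*}
Then $y_0\in W$, the set $\{x_0\}\times W$ is relatively compact in $\Omega$, and $E$ is compact with $x_0\notin\pi(E)$. So $x_0$ has a neighbourhood $U$, disjoint from $\pi(E)$, such that $U\times W\subset\Omega$ and $f(\cdot,y_0)<M$ on $U$. For $x\in U$ and $y\in\Omega_x\setminus W$ we have
$$f(x,y)\ge u(x,y)-j>M>f(x,y_0).$$
Thus $g=\inf_{y\in W}f(\cdot,y)$ on $U$, and this is $F$-subharmonic by hypothesis.

In particular the marginal function $v$ of $u$ is $F$-subharmonic. The infimum defining $v$ is attained, so $v$ is finite and $\{v\le c\}=\pi(\{u\le c\})$ is compact. Hence $v$ is also lower-semicontinuous, and is an exhaustion of $\pi(\Omega)$.
\end{proof}

\section{The Minimum Principle in the Real Case}\label{sec:real}

\subsection{Convexity along the fibres}
We produce test functions from the following observation.

\begin{lemma}[Penalisation]\label{lem:penalty}
Let $N$ be a compact subset of Euclidean space, $h:N\to\R\cup\{-\infty\}$ upper-semicontinuous and $\rho:N\to[0,\infty)$ continuous. Suppose $h\ge0$ somewhere on $\{\rho=0\}$, but $h<0$ on $\partial N\cap\{\rho=0\}$. Then for large $K$ the maximum of $h-K\rho$ over $N$ is non-negative and is attained in the interior of $N$.
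\end{lemma}
\begin{proof}
The maximum is non-negative for every $K$. On the compact set $\partial N\cap\{h\ge0\}$ the function $h$ is bounded above and $\rho$ has a positive lower bound. So $h-K\rho<0$ on all of $\partial N$ once $K$ is large.
\end{proof}

Call a function on an open subset of $\R^m$ \emph{quasiconvex} if, on every segment contained in that set, it is at most the larger of its values at the two endpoints.

\begin{lemma}[Vertical slices]\label{lem:vertical}
If $f$ is $F\#\calPos$-subharmonic on an open $\Omega'\subset\R^n\times\R^m$, then each $f(x_0,\cdot)$ is quasiconvex on $\Omega'_{x_0}$.
\end{lemma}
\begin{proof}
Suppose this fails on a segment $I=\{x_0\}\times[y_0,y_1]\subset\Omega'$. Then for suitable $c\in\R$ and small $\epsilon>0$, the function $h=f-c+\epsilon\|y\|^2$ is negative at both ends of $I$ and positive somewhere on $I$. Let $N\subset\Omega'$ be a thin closed cylinder with axis $I$, and let $\rho$ be the squared distance to the line containing $I$. By Lemma \ref{lem:penalty}, $f$ has at some point a test function of the form $K\rho-\epsilon\|y\|^2+\text{const}$. Its second derivative in the direction $(0,y_1-y_0)$ is negative, which contradicts (V).
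\end{proof}

\begin{lemma}[Convexity of sublevel sets]\label{lem:convex}
Let $Y_0\subset\R^m$ be open and connected, and let $v:Y_0\to\R$ be continuous and quasiconvex, with every set $\{v\le c\}$ closed in $\R^m$. Then every set $\{v<c\}$ is convex.
\end{lemma}
\begin{proof}
It is enough to show that $Y_0$ is convex. Fix $y_0\in Y_0$. The set of $y$ with $[y_0,y]\subset Y_0$ is open and contains $y_0$. Suppose points $y_k$ of this set converge to $y\in Y_0$. The values $v(y_k)$ are bounded, so all the segments $[y_0,y_k]$ lie in one closed set $\{v\le c\}$, and hence so does $[y_0,y]$. Our set is therefore also closed in $Y_0$, and so equals $Y_0$.
\end{proof}

\subsection{Harmonic graphs}
For $a\in\Sym^2_n$ write $\Delta_ah=\tr(a\Hess h)$, acting on each component when $h$ is vector valued. In the next lemma $a$ is allowed to be degenerate.

\begin{lemma}[Polynomial Dirichlet problem]\label{lem:dirichlet}
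Let $a\ge0$, let $B\subset\R^n$ be a closed ball and let $q:\R^n\to\R^m$ be a polynomial map. There is a polynomial map $\gamma$ such that $\Delta_a\gamma=0$, $\gamma=q$ on $\partial B$, and $\gamma(B)$ lies in the convex hull of $q(\partial B)$.
\end{lemma}
\begin{proof}
If $a=0$ we may replace it by the identity, so assume $\tr a>0$. A real function with $\Delta_ah=0$ satisfies $\max_Bh=\max_{\partial B}h$. Indeed, for $\epsilon>0$ we have $\Delta_a(h+\epsilon\|x\|^2)>0$, so $h+\epsilon\|x\|^2$ has no interior maximum.

Write $B=\{\sigma\ge0\}$ with $\sigma=R^2-\|x-x_0\|^2$, and let $d$ bound the degree of $q$. The linear map $s\mapsto\Delta_a(\sigma s)$ sends the space of polynomials of degree at most $d$ to itself. It is injective, because $\Delta_a(\sigma s)=0$ forces $\sigma s=0$ on $B$ by the maximum principle just proved. It is therefore surjective. Solve $\Delta_a(\sigma s_i)=\Delta_aq_i$ and put $\gamma_i=q_i-\sigma s_i$. The last assertion is the maximum principle applied to $\xi\cdot\gamma$ for each $\xi\in\R^m$.
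\end{proof}

\begin{proposition}[The minimum principle on a product]\label{prop:product}
Let $U\subset\R^n$ be open, let $Y\subset\R^m$ be open, convex and non-empty, and let $f$ be $F\#\calPos$-subharmonic on $U\times Y$. Then $g=\inf_{y\in Y}f(\cdot,y)$ is $F$-subharmonic on $U$.
\end{proposition}
\begin{proof}
The function $g$ is upper-semicontinuous, being an infimum of such functions. Suppose it has a test function at $x_0$ whose jet is not in $F$. As $F$ is closed and convex, there is an affine function
$$L(r,p,A)=\tr(aA)+b\cdot p+cr+d,\qquad a\in\Sym^2_n,$$
that is non-negative on $F$ and negative at this jet. Positivity forces $a\ge0$. (If $F$ is empty, take $L=-1$.) By \eqref{eq:strict} there are a closed ball $B\subset U$ centred at $x_0$ and a $\mathcal C^2$ function $\phi$ with
\begin{equation}\label{eq:bad}
g(x_0)=\phi(x_0),\qquad g<\phi\text{ on }\partial B,\qquad L(J^2_x\phi)<0\text{ for all }x\in B.
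\end{equation}

\noindent{\bf Claim: }There is a polynomial map $\gamma$ with $\Delta_a\gamma=0$ and $\gamma(B)\subset Y$ such that $f(x,\gamma(x))<\phi(x)$ for all $x\in\partial B$.\medskip

The set $G=\{(x,y)\in\partial B\times Y:f(x,y)<\phi(x)\}$ is open in $\partial B\times Y$. Its fibres over $\partial B$ are non-empty by \eqref{eq:bad} and convex by Lemma \ref{lem:vertical}. So there are a finite open cover $\{V_k\}$ of $\partial B$ and points $y_k$ with $V_k\times\{y_k\}\subset G$. If $\{\chi_k\}$ is a subordinate partition of unity, the graph of $\sum_k\chi_ky_k$ is a compact subset of $G$. By the Weierstrass approximation theorem, $G$ also contains the graph over $\partial B$ of a polynomial map $q$. Lemma \ref{lem:dirichlet} now gives the Claim, since $Y$ is convex.\medskip

Apply Lemma \ref{lem:penalty} with
$$h=f-\phi,\qquad\rho=\|y-\gamma(x)\|^2,\qquad N=\{(x,y):x\in B,\ \rho(x,y)\le\delta\},$$
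where $\delta>0$ is so small that $N\subset U\times Y$. The hypotheses hold because $h(x_0,\gamma(x_0))\ge g(x_0)-\phi(x_0)=0$, while $\partial N\cap\{\rho=0\}$ is the graph of $\gamma$ over $\partial B$, where $h<0$. We obtain constants $K,\kappa\ge0$ such that $\phi+K\rho+\kappa$ is a test function for $f$ at some point $(x_*,y_*)\in N$.

Let $\Gamma$ be the derivative of $\gamma$ at $x_*$ and put
$$\eta(x)=y_*+\Gamma(x-x_*)-\gamma(x).$$
Condition (S) says that $J^2_{x_*}(\phi+K\|\eta\|^2+\kappa)\in F$. The derivative of $\eta$ vanishes at $x_*$, so at this point $\|\eta\|^2$ has gradient zero and Hessian
$$H=-2\sum_i\eta_i(x_*)\Hess_{x_*}\gamma_i.$$
Lowering the value of the jet by means of the Negativity Property, we find
$$J^2_{x_*}\phi+(0,0,KH)\in F.$$
But $\tr(aH)=0$ because $\Delta_a\gamma=0$. Applying $L$ therefore gives $L(J^2_{x_*}\phi)\ge0$, which contradicts \eqref{eq:bad}.
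\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of the Main Theorem in the real case]
By Lemma \ref{lem:vertical}, the function $u(x_0,\cdot)$ is quasiconvex on the connected set $\Omega_{x_0}$, and its sets $\{u(x_0,\cdot)\le c\}$ are compact. So every sublevel fibre is convex by Lemma \ref{lem:convex}. Proposition \ref{prop:product} then supplies the hypothesis of Proposition \ref{prop:reduction}.
\end{proof}

\section{The Minimum Principle in the Complex Case}\label{sec:complex}

Now let $F$ be complex. It is in particular a real primitive subequation on $\R^{2n}$, convex and with the Negativity Property. So the real product $F\#\calPos$ on $\CC^n\times\R^m$ is defined, and the results of Section \ref{sec:real} apply to it.

\subsection{Logarithmic coordinates}
Write $e^y=(e^{y_1},\dots,e^{y_m})$ and $\log|w|=(\log|w_1|,\dots,\log|w_m|)$.

\begin{lemma}[From complex to real products]\label{lem:log}
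Let $f$ be admissible on a $\mathbb T^m$-invariant open set $\Omega'\subset\CC^n\times\CC^m$. Then $\tilde f(z,y)=f(z,e^y)$ is $F\#\calPos$-subharmonic on $\{(z,y)\in\CC^n\times\R^m:(z,e^y)\in\Omega'\}$.
\end{lemma}
\begin{proof}
Let $\psi$ be a test function for $\tilde f$ at $(z_0,y_0)$ and put $w_0=e^{y_0}$. By invariance, $\Psi(z,w)=\psi(z,\log|w|)$ is a test function for $f$ at $(z_0,w_0)$. Since
$$\frac{\partial^2\Psi}{\partial w_k\partial\bar w_l}=\frac1{4w_k\bar w_l}\,\frac{\partial^2\psi}{\partial y_k\partial y_l},$$
the complex condition (V) for $\Psi$ gives the real condition (V) for $\psi$.

Any $\R$-linear $\Gamma:\CC^n\to\R^m$ is the real part of a $\CC$-linear $\Lambda:\CC^n\to\CC^m$. The holomorphic map $\zeta(z)=e^{y_0+\Lambda(z-z_0)}$ satisfies
$$\psi(z,y_0+\Gamma(z-z_0))=\Psi(z,\zeta(z)).$$
By the chain rule and holomorphy, the complex $2$-jet of the right hand side at $z_0$ involves $\zeta$ only through $\zeta(z_0)=w_0$ and $\zeta'(z_0)$. It thus equals the complex $2$-jet of $\Psi(z,w_0+\zeta'(z_0)(z-z_0))$. As $F$ is complex, the complex condition (S) for $\Psi$ gives the real condition (S) for $\psi$.
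\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of the Main Theorem in the complex case]
We verify the hypothesis of Proposition \ref{prop:reduction}. Let $W=\{w\in\Omega_{z_0}:u(z_0,w)<c\}$ be a sublevel fibre and let $f$ be admissible on $U\times W$.

Removing the coordinate hyperplanes, which have real codimension two, does not disconnect the open set $\Omega_{z_0}$. The image of what remains under $\log|w|$ is $Y_0=\{y\in\R^m:e^y\in\Omega_{z_0}\}$, so $Y_0$ is connected. The function $v(y)=u(z_0,e^y)$ is quasiconvex on $Y_0$ by Lemmas \ref{lem:log} and \ref{lem:vertical}. Each set $\{v\le t\}$ is closed in $\R^m$, being the preimage of the compact set $\{u\le t\}$ under $y\mapsto(z_0,e^y)$. By Lemma \ref{lem:convex},
$$Y=\{v<c\}=\{y\in\R^m:e^y\in W\}$$
is convex.

An upper-semicontinuous function has the same infimum over $W$ as over the dense subset $W\cap(\CC^*)^m$. Together with invariance this gives
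$$\inf_{w\in W}f(z,w)=\inf_{y\in Y}\tilde f(z,y)\quad\text{for }z\in U.$$
The right hand side is $F$-subharmonic by Lemma \ref{lem:log} and Proposition \ref{prop:product}.
\end{proof}

\end{document}
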